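\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Homology of ternary algebras via the last two face maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Niebrzydowski's theorem that a ternary algebra satisfying the two axioms of the third Reidemeister move yields a two-parameter family of chain complexes. The last two face maps commute with all the others, and together they determine a tuple. This forces all the precubical identities, and each axiom is applied only once. We also recover the degenerate subcomplex and the invariance of colorings under the tetrahedral Roseman move.
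\end{abstract}

\maketitle

\section{Introduction}

A knot diagram can be colored along its arcs, as in the Wirtinger presentation of the knot group, or in its regions, as in the Dehn presentation. The first choice leads to quandles, their homology, and cocycle invariants \cite{CJKLS03}. The second leads to sets with a ternary operation, and the corresponding homology was constructed by Niebrzydowski \cite{Nie20}. His main theorem \cite[Theorem 2.4]{Nie20} says that two axioms, A1 and A2, suffice for the maps $\alpha\partial^L+\beta\partial^R$ to be differentials. No division in the algebra is assumed. The content of the theorem is a system of precubical identities between left and right face maps. In \cite{Nie20} they are divided into four cases, of which three are proved by separate inductions on coordinates and the fourth by symmetry.

Other proofs can be drawn from the theory of the Yang--Baxter equation, since A1 and A2 together amount to a braid relation, as Shibukawa showed \cite[Lemma 3.3]{Shi07}. The Yang--Baxter complex has been obtained from colorings of cubes and rearrangements of tilings \cite{CES04}, from quantum shuffles \cite{Leb13}, and from a normal form in a differential bialgebra \cite{FG16}. The simplest earlier argument that we know, and the closest to ours, is the graphical one of Lebed and of Przytycki \cite{Leb13,Prz15}; see also \cite[Theorem 3.5]{LV17}. There a face map pulls a strand to the left or right margin. For two arbitrary strands and each of the four choices of margins, one compares two braid diagrams using isotopies and third Reidemeister moves. For ternary quasigroups, Nelson, Oshiro and Oyamaguchi \cite{NOO19} also identified Niebrzydowski's homology with a homology of biquandle type.

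In this paper we show that, for region colors, arbitrary pairs of faces never have to be computed. The last right face of a tuple retains every entry except the final one, and the last left face retains the final one. So these two faces determine the tuple. Once they are known to commute with the other faces, all four families of identities follow from one formal induction, which mentions neither the ternary operation nor the distinction between left and right. The commutation itself requires one application of A1 and one of A2.

That calculation is the familiar passage of a strand across one crossing, and it is the part of the graphical argument that we keep. We have not seen the induction that replaces the rest of it used for this theorem. It is not available for general Yang--Baxter complexes: for the flip $(u,v)\mapsto(v,u)$, the last two faces are the same map.

Section 2 contains the complete proof, followed by the degenerate subcomplex, and uses no outside results. Section 3 is an application, in which we deduce the invariance of colorings under the version of the seventh Roseman move treated in \cite{Nie20}.

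\section{Homology}

Let $X$ be a set with a ternary operation, whose value on $(a,b,c)$ is written $abcT$. As in \cite{Nie20}, one may think of a tuple as listing the states of the intervals between particles on a line. A collision changes a state $b$, lying between $a$ and $c$, to $abcT$. The two possible orders of collisions of three particles give the same outcome exactly when, for all $a,b,c,d\in X$,
\begin{align}
(abcT)cdT&=[ab(bcdT)T](bcdT)dT, \tag{A1}\\
ab(bcdT)T&=a(abcT)[(abcT)cdT]T. \tag{A2}
\end{align}
These are our only assumptions on $(X,T)$. They hold, for instance, in a group with $abcT=ab^{-1}c$.

For a tuple $x=(x_0,\ldots,x_{n+1})$, put
\begin{gather*}
\ell x=(x_1,\ldots,x_{n+1}),\qquad rx=(x_0,\ldots,x_n),\\
s_kx=(x_0,\ldots,x_{k-1},\,x_{k-1}x_kx_{k+1}T,\,x_{k+1},\ldots,x_{n+1})
\qquad(1\leq k\leq n).
\end{gather*}
The same symbols are used for tuples of all lengths. Positions in a tuple are always counted from $0$, and maps are composed from right to left.

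\begin{definition}[\cite{Nie20}]\label{defs}
Let $\Lambda$ be a commutative ring with unit. For $n\geq-1$, let $C_n$ be the free $\Lambda$-module on $X^{n+2}$, and let $C_n=0$ for $n<-1$. The {\it face maps} $C_n\to C_{n-1}$ are the linear extensions of
\begin{equation}\label{faces}
d_i^L=\ell\, s_1s_2\cdots s_i,\qquad
d_i^R=r\, s_ns_{n-1}\cdots s_{i+1}\qquad(0\leq i\leq n).
\end{equation}
Equivalently, $d_0^L=\ell$, $d_n^R=r$, and $d_i^L=d_{i-1}^Ls_i$, $d_{i-1}^R=d_i^Rs_i$ for $1\leq i\leq n$, which is the recursive definition in \cite{Nie20}. For $\epsilon\in\{L,R\}$, set
\[
\partial_n^\epsilon=\sum_{i=0}^n(-1)^id_i^\epsilon .
\]
\end{definition}

\begin{example}
We have
\[
\partial_1^L(a,b,c)=(b,c)-(abcT,c),\qquad
\partial_1^R(a,b,c)=(a,abcT)-(a,b).
\]
\end{example}

\begin{theorem}[Niebrzydowski]\label{main}
For all $\alpha,\beta\in\Lambda$, the maps
$\partial_n^{(\alpha,\beta)}=\alpha\partial_n^L+\beta\partial_n^R$
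make the modules $C_n$ into a chain complex.
\end{theorem}

\begin{proof}
The two lemmas below establish the precubical identities on $X^{n+2}$:
\begin{equation}\label{cub}
d_i^\epsilon d_j^\delta=d_{j-1}^\delta d_i^\epsilon
\qquad(0\leq i<j\leq n,\quad \epsilon,\delta\in\{L,R\}).
\end{equation}
By bilinearity, the maps $d_i=\alpha d_i^L+\beta d_i^R$ then satisfy $d_id_j=d_{j-1}d_i$ for $i<j$. Hence the terms of
\[
\partial_{n-1}^{(\alpha,\beta)}\partial_n^{(\alpha,\beta)}
=\sum_{i=0}^{n-1}\sum_{j=0}^n(-1)^{i+j}d_id_j
\]
cancel in pairs, the term $(i,j)$ with $i<j$ against the term $(j-1,i)$.
\end{proof}

The {\it last faces} on $X^{n+2}$, $n\geq0$, are $d_n^R=r$ and $d_n^L$. We denote the latter by $t$, whatever the value of $n$. By (\ref{faces}),
\begin{equation}\label{last}
tx=(y_0,\ldots,y_n),\quad\text{where } y_n=x_{n+1}
\text{ and } y_m=x_mx_{m+1}y_{m+1}T\ \text{ for } m<n.
\end{equation}
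In particular $tx$ ends with $x_{n+1}$, the only entry missing from $rx$. Thus
\begin{equation}\label{det}
\text{a tuple $x$ with at least two entries is determined by $rx$ and $tx$.}
\end{equation}

\begin{lemma}\label{commute}
Let $e\in\{r,t\}$ and $n\geq1$. On $X^{n+2}$ we have
\begin{equation}\label{rules}
e\,\ell=\ell\, e,\qquad e\,rs_n=r\,e,\qquad e\,s_k=s_k\,e\quad(1\leq k<n).
\end{equation}
Consequently, $e\,d_i^\epsilon=d_i^\epsilon\,e$ for $0\leq i<n$ and $\epsilon\in\{L,R\}$.
\end{lemma}

\begin{proof}
For $e=r$ the three rules are immediate from the definitions. Let $e=t$, and keep the notation of (\ref{last}). That recursion gives the first two rules:
\begin{align*}
t\ell x&=t(x_1,\ldots,x_{n+1})=(y_1,\ldots,y_n)=\ell tx,\\
trs_nx&=t(x_0,\ldots,x_{n-1},y_{n-1})=(y_0,\ldots,y_{n-1})=rtx.
\end{align*}
For the third, put $(a,b,c,d)=(x_{k-1},x_k,x_{k+1},y_{k+1})$. The entries $y_m$ with $m>k$ do not involve $x_k$, and the entries in positions $k-1$, $k$, $k+1$ are
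\[
\begin{array}{lccc}
\text{in } tx: & ab(bcdT)T, & bcdT, & d,\\[2pt]
\text{in } ts_kx: & a(abcT)[(abcT)cdT]T, & (abcT)cdT, & d.
\end{array}
\]
By A2 the two tuples agree in position $k-1$, and so, by (\ref{last}), in all earlier positions. By A1 the entry of $ts_kx$ in position $k$ is $y_{k-1}y_ky_{k+1}T$. Hence $ts_kx=s_ktx$.

Finally, for $i<n$, the rules (\ref{rules}) move $e$ through the words (\ref{faces}):
\[
e\,\ell s_1\cdots s_i=\ell s_1\cdots s_i\,e,\qquad
e\,rs_ns_{n-1}\cdots s_{i+1}=rs_{n-1}\cdots s_{i+1}\,e.
\]
Since $e$ lowers $n$ by one, the right-hand sides are $d_i^Le$ and $d_i^Re$.
\end{proof}

\begin{lemma}\label{precubical}
The identities {\rm(\ref{cub})} hold.
\end{lemma}

\begin{proof}
Fix $i<j$, $\epsilon$ and $\delta$, write $F=d_i^\epsilon d_j^\delta$ and $G=d_{j-1}^\delta d_i^\epsilon$, and use induction on $n\geq j$.

If $n=j$, then $F=d_i^\epsilon e$ and $G=e\,d_i^\epsilon$, where $e$ is the last face of type $\delta$. These are equal by Lemma \ref{commute}.

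If $n>j$, none of the four factors in $F$ and $G$ is a last face. Lemma \ref{commute} and the inductive hypothesis therefore give
\[
eFx=Fex=Gex=eGx\qquad\text{for } e=r \text{ and } e=t.
\]
The tuples $Fx$ and $Gx$ have $n\geq2$ entries, so $Fx=Gx$ by (\ref{det}).
\end{proof}

This completes the proof of Theorem \ref{main}. The degenerate subcomplex of \cite{Nie20} needs no further calculation with the axioms.

\begin{definition}
A tuple $x\in X^{n+2}$ is {\it degenerate} if $s_kx=x$ for some $k$ with $1\leq k\leq n$. Let $C_n^D\subset C_n$ be the span of the degenerate tuples.
\end{definition}

\begin{lemma}
For all $\alpha,\beta\in\Lambda$, the map $\partial_n^{(\alpha,\beta)}$ sends $C_n^D$ into $C_{n-1}^D$.
\end{lemma}

\begin{proof}
Suppose that $s_kx=x$. Then $d_k^Lx=d_{k-1}^Ls_kx=d_{k-1}^Lx$, and these two terms cancel in $\partial_n^Lx$. If $i<k-1$, then $s_k$ commutes with $s_1,\ldots,s_i$ and $\ell s_k=s_{k-1}\ell$, so $d_i^Lx$ is fixed by $s_{k-1}$. If $i>k$, then $d_i^L$ applies $t$ to $(x_0,\ldots,x_{i+1})$ and keeps the later entries, so $d_i^Lx$ is fixed by $s_k$, by (\ref{rules}). Thus $\partial_n^Lx\in C_{n-1}^D$.

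Now reverse all tuples and replace $T$ by $abc\hat T=cbaT$. This interchanges A1 with A2, $\ell$ with $r$, and $s_k$ with $s_{n+1-k}$. It preserves degeneracy and turns $\partial_n^R$ for $T$ into $(-1)^n\partial_n^L$ for $\hat T$. Hence $\partial_n^Rx\in C_{n-1}^D$ as well.
\end{proof}

In particular, the normalized homology $H^N(X,T)$ of \cite{Nie20}, which is the homology of $(C_n/C_n^D,\partial_n^{(1,-1)})$, is well defined.

\section{A geometric application}

We first read the identities (\ref{cub}) as a labeling of the vertices of a cube. The next lemma is a vertex analogue of the edge colorings in \cite[Lemma 2.3]{CES04}; for ternary operations on the three-dimensional cube, see also \cite{KP12}. We abbreviate $S\cup\{i\}$ to $Si$, the set $\{0,1,3\}$ to $013$, and so on.

\begin{lemma}\label{cube}
For every $x\in X^{n+2}$ there is a function $f_x$ from the subsets of $\{0,\ldots,n\}$ to $X$ such that $f_x(\{0,\ldots,k-1\})=x_k$ for $0\leq k\leq n+1$, and
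\begin{equation}\label{square}
f_x(Sj)=f_x(S)f_x(Si)f_x(Sij)T\qquad\text{whenever } i<j \text{ and } i,j\notin S.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_x(S)=d_0^{\epsilon_0}d_1^{\epsilon_1}\cdots d_n^{\epsilon_n}x$, where $\epsilon_m=L$ for $m\in S$ and $\epsilon_m=R$ otherwise. For $S=\{0,\ldots,k-1\}$ this is $t^k(x_0,\ldots,x_k)=x_k$.

Given $i<j$, use (\ref{cub}) to move the factors with indices $i$ and $j$ to the left. We get $f_x(S)=d_0^{\epsilon_i}d_1^{\epsilon_j}(a,b,c)$, where the triple $(a,b,c)$ does not depend on $\epsilon_i$ or $\epsilon_j$. For $\epsilon_i\epsilon_j=RR$, $LR$, $LL$, $RL$, the values are $a$, $b$, $c$, $abcT$, respectively. This is (\ref{square}).
\end{proof}

\begin{definition}[\cite{Nie20}]
Let $D$ be a knotted surface diagram in $\mathbb{R}^3$ with co-oriented sheets. At a double point edge, let $\rho_1$ be the region from which both normals point away, $\rho_2$ its neighbor across the under-sheet, $\rho_3$ the region opposite to $\rho_1$, and $\rho_4$ the remaining one. A {\it coloring} of $D$ is a map $c$ from its regions to $X$ with $c(\rho_4)=c(\rho_1)c(\rho_2)c(\rho_3)T$ at every double point edge.
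\end{definition}

The version of the seventh (tetrahedral) Roseman move treated in \cite[Section 3]{Nie20} takes place in a large ball, with coordinates $u,v,w$. It involves four planes $P_0,\ldots,P_3$, numbered from the lowest sheet to the highest. Their normals point into the half-spaces
\[
u+v+w>h,\qquad u>0,\qquad v<0,\qquad w>0,
\]
respectively, and the move changes $h=1$ to $h=-1$.

\begin{theorem}[Niebrzydowski]
If $D$ and $D'$ differ by this move, there is a bijection between their colorings that keeps the colors of all regions other than the tetrahedron.
\end{theorem}

\begin{proof}
Name a region in the ball by the set $S\subset\{0,1,2,3\}$ of half-spaces containing it. Before the move, every set except $02$ occurs, and $13$ is the tetrahedron. After it, every set except $13$ occurs, and $02$ is the tetrahedron. In both cases, the coloring conditions in the ball are exactly the relations of the form (\ref{square}) that avoid the missing set.

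Let $x\in X^5$ list the colors of $\emptyset$, $0$, $01$, $012$, $0123$ in a coloring of either diagram. The relations with $(i,j)$ as below determine, from left to right, the colors of all the other regions in the ball:
\[
\begin{array}{c|ccccccccc|c}
Sj & 1 & 12 & 2 & 013 & 123 & 03 & 3 & 023 & 23 & 13 \text{ or } 02\\
\hline
i & 0&0&1&2&0&1&0&1&1& 0 \text{ or } 1\\
j & 1&2&2&3&3&3&3&2&3& 3 \text{ or } 2
\end{array}
\]
Only the last column involves the tetrahedron. Hence the coloring agrees with $f_x$ in the ball. By Lemma \ref{cube}, $f_x$ satisfies the relations of both diagrams there. Discarding the color of one tetrahedron and coloring the other by $f_x$ therefore gives mutually inverse maps between the two sets of colorings.
\end{proof}

\begin{remark}
This bijection commutes with homomorphisms of ternary algebras. When $X$ is a ternary quasigroup satisfying A1 and A2, colorings are the homomorphisms $KTQ(D)\to X$, where $KTQ(D)$ is the quasigroup of this kind presented by the regions of $D$ and the coloring relations. Yoneda's lemma thus gives $KTQ(D)\cong KTQ(D')$, which is obtained in \cite{Nie20} by Tietze transformations.
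\end{remark}

\end{document}
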